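\documentclass[runningheads,envcountsame]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{xspace}
\usepackage{hyperref}

\newcommand{\pspace}{\textup{\textsc{PSpace}}\xspace}
\newcommand{\expspace}{\textup{\textsc{ExpSpace}}\xspace}
\newcommand{\edge}[1]{\xrightarrow{\,#1\,}}

\newcommand{\defsf}[2]{\newcommand{#1}{\ensuremath{\mathsf{#2}}\xspace}}
\newcommand{\deftt}[2]{\newcommand{#1}{\ensuremath{\mathtt{#2}}\xspace}}
\defsf{\prog}{R}    \defsf{\proc}{P}    \defsf{\Seq}{Seq}
\defsf{\po}{po}     \defsf{\pf}{pf}     \defsf{\rf}{rf}     \defsf{\mo}{mo}
\defsf{\nfo}{nfo}   \defsf{\rb}{rb}     \defsf{\screl}{sc}  \defsf{\ippo}{ippo}
\defsf{\oppo}{oppo} \defsf{\ib}{ib}     \defsf{\ob}{ob}     \defsf{\gb}{gb}
\defsf{\cf}{cf}
\deftt{\lR}{lR}     \deftt{\lW}{lW}     \deftt{\CAS}{CAS}   \deftt{\poll}{poll}
\deftt{\nlR}{nlR}   \deftt{\nlW}{nlW}   \deftt{\nrR}{nrR}   \deftt{\nrW}{nrW}
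\deftt{\nF}{nF}     \deftt{\Inst}{Inst} \deftt{\assume}{assume}
\deftt{\rfence}{rfence}

\title{A Short Proof that Robustness\\ of RDMA Programs is EXPSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof for RDMA Robustness}
\authorrunning{}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
With Remote Direct Memory Access (RDMA), a network card copies data between two
machines while the program that requested the copy continues to run. A program
is robust if this asynchrony never produces a trace that sequential consistency
forbids. Abdulla, Atig, Rajanbabu and Spengler found a normal form for
robustness violations and showed that robustness is \expspace-complete, and
\pspace-complete for programs without polls.

We give a shorter proof of the normal form and of both complexity results, for
the same model. We insert the conflict edges of a violating computation in the
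order of their sources, stop just before a cycle appears, and sort the graph
topologically. This gives a violation in which only events of the network cards
are postponed. The effects of these events need not be simulated, so the
decision procedure is a single pass with one copy of the memory and one counter
per queue pair.

\keywords{RDMA \and Robustness \and Weak Memory Models \and Vector Addition Systems.}
\end{abstract}

\section{Introduction}

Programmers usually reason about concurrent code under sequential consistency
(SC), where the threads take turns and each follows its program order. Hardware
offers weaker guarantees. Under Remote Direct Memory Access (RDMA), a thread
hands a copy request to its network interface controller (NIC) and proceeds.
The NIC reads the source and writes the destination at some later time, and
other accesses may overtake both steps~\cite{ADEKLR24}.

A program is \emph{robust} if all of its traces are nevertheless SC traces, so
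that reasoning under SC remains sound. Ambal, Lahav and Raad~\cite{ALR25} gave
sufficient conditions for the robustness of RDMA programs. Abdulla, Atig,
Rajanbabu and Spengler~\cite{AARS26} then settled the decision problem: it is
\expspace-complete, and \pspace-complete if the program never polls for the
completion of a request.

Their upper bounds rest on a normal form for violations. To obtain it, they take
a smallest violating trace, find a suitable maximal event, delete it, and repair
the values that depended on it. They prove the smaller trace consistent, reorder
it, reinsert the event, and prove consistency again. Their algorithm simulates
the two parts of the normal form side by side on three copies of the memory, and
assembles a cycle from entry and exit events guessed by the threads. Paths in
the issued-before relation of the model are analysed three times: for each of
the two new traces, and for the algorithm.

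In this paper we avoid the smaller trace. We keep one violating computation
fixed and minimise a set of \emph{edges} instead of the set of events. No value
has to be repaired, and the normal form becomes stronger: its second part
contains only NIC events. Since these never test a value, the second part can
always be carried out, and an algorithm may ignore its effect on the memory.

The proof has the following parts.
\begin{itemize}
\item We replace RDMA-consistency by the requirement that a sequence of events
respect a fixed subset of the program order (Lemma~\ref{lem:comp}). This is the
only place where issued-before paths are examined.
\item We obtain the normal form from one topological sort
(Theorem~\ref{thm:nf}). The same step lays out the violating cycle so that it
can be followed from left to right.
\item We recognise such violations with one memory and one counter per queue
pair, which gives the upper bounds (Theorem~\ref{thm:upper}).
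\item We prove the lower bounds, using the reductions of~\cite{AARS26} with
minor changes, and so obtain the full result (Theorem~\ref{thm:main}).
\end{itemize}
The only results used without proof are standard facts about vector addition
systems and space complexity, stated where they are needed. The undecidability
of reachability, also shown in~\cite{AARS26}, is independent of these results
and is not treated here.

\medskip
\noindent\textbf{Related work.}
The semantics is due to Ambal et al.~\cite{ADEKLR24,ALR25}, and we use the
version in~\cite{AARS26}. Our relation \gb follows the guaranteed-before order
of~\cite{ALR25}. We claim no novelty for this relation, but prove everything we
need about it.

Describing violations as cycles of program order and conflict edges goes back to
Shasha and Snir~\cite{SS88}. Robustness is known to be \pspace-complete for
TSO~\cite{BMM11,BDM13}, partitioned global address spaces~\cite{CDMM13} and
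Power~\cite{DM14}. Apart from~\cite{AARS26}, the closest work is that of Calin
et al.~\cite{CDMM13}. They delete an instruction from a shortest violation and
reorder each part of the violation along an SC ordering of what remains. We
borrow this reordering step. Their normal form has four parts, and the last
three likewise contain only network events. The idea of catching a violation at
the step where it first arises is used by Burckhardt and
Musuvathi~\cite{BM08} and by Lahav and Margalit~\cite{LM19}. Following a
dependency path back to a delayed access in a single pass is the method of
Bouajjani et al.~\cite{BDM13}. Conflict graphs with edges to operations that are
still pending are familiar from database schedulers for predeclared
transactions~\cite{HY89}.

Recently, Conrado et al.~\cite{CSAP26} proved a \pspace bound for all
prefix-closed memory models definable in Kleene algebra with tests. Their
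setting differs from ours. Prefix-closedness concerns the removal of an event
with no successor in program order or reads-from, and an RDMA trace need not
have such an event (see Section~\ref{sec:example}). Moreover, polls require
unbounded counting.

\section{RDMA Programs}
\label{sec:programs}

A program \prog lists finite sets of nodes, locations, values and threads. Each
location has an initial value, and each location and thread belongs to a node.
A bar marks a location or node that is remote for the thread at hand, and
$n(\bar y)$ is the node of $\bar y$. The code $\proc_t$ of thread $t$ is a
regular expression, built with $\mathtt{skip}$, sequencing, choice and
iteration from the instructions below. Replacing each instruction by its words
of \emph{labels} gives a regular language $\Seq(\proc_t)$.
\[
\begin{array}{l@{\qquad}l}
x := v              & \lW(x,v)\\
\assume(x = v)      & \lR(x,v)\\
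\assume(x \neq v)   & \lR(x,u) \text{ for any } u \neq v\\
x := \CAS(z,v,v')   & \CAS(z,v,v')\,\lW(x,v), \text{ or }
                      \lR(z,u)\,\lW(x,u) \text{ for any } u \neq v\\
\poll(\bar n)       & \poll(\bar n)\\
x := \bar y         & \nrR(\bar y,u)\,\nlW(x,u,n(\bar y)) \text{ for any } u\\
\bar y := x         & \nlR(x,u,n(\bar y))\,\nrW(\bar y,u) \text{ for any } u\\
\rfence(\bar n)     & \nF(\bar n)
\end{array}
\]

An \emph{event} consists of a thread, a position in that thread and a label.
Events of type \lR, \lW, \CAS and \poll are \emph{CPU events}, and the others
are \emph{NIC events}. The \emph{reads} are those of type \lR, \CAS, \nlR and
\nrR, the \emph{writes} are those of type \lW, \CAS, \nlW and \nrW, and the
\emph{fences} are those of type \nF. The set \Inst of \emph{instantaneous}
events contains all events except the NIC writes. A NIC event or poll of thread
$t$ that concerns node $\bar n$ lies on the \emph{queue pair} $(t,\bar n)$.

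We call the read and the write generated by $x := \bar y$ or $\bar y := x$ a
\emph{transfer}. They are adjacent in their thread. The \nlR or \nlW event of a
transfer is its \emph{local half}.

\section{The Declarative Semantics and Its Computations}
\label{sec:semantics}

An \emph{event set} of \prog consists, for each thread $t$, of the events of a
prefix of a word in $\Seq(\proc_t)$. The \emph{program order} \po orders the
events of each thread by position. On each queue pair, the $k$-th poll must be
preceded in \po by a $k$-th NIC write, and the \emph{polls-from} relation \pf
leads from that write to that poll.

The relation \oppo contains a pair $(a,b) \in \po$ if $a$ is a CPU event, or if
$a$ and $b$ are NIC events on the same queue pair whose types appear together in
this table:
\[
\begin{array}{l@{\quad}|@{\quad}c@{\qquad}c@{\qquad}c@{\qquad}c}
a & \nlR,\ \nF & \nrW               & \nrR       & \nlW\\ \hline
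b & \text{any} & \nrW,\ \nrR,\ \nlW & \nlW,\ \nF & \nlW
\end{array}
\]
In particular, \oppo leads from the read of a transfer to its write. The
relation \ippo consists of \oppo and the edges from each NIC write to the
\po-later fences on its queue pair.

\begin{definition}[Trace]
A \emph{trace} of \prog consists of an event set, one initial write for each
location, and three further relations.
\begin{itemize}
\item \rf leads to each read from exactly one write with the same location and
value.
\item \mo totally orders the writes of each location, with the initial write
first.
\item \nfo orients each pair of types $\{\nlR,\nlW\}$ or $\{\nrR,\nrW\}$ on a
common queue pair in exactly one direction.
\end{itemize}
\end{definition}

\begin{definition}[Consistency and Robustness]
Write $[A]$ for the identity on $A$ and a semicolon for composition. Given a
trace, let
\begin{align*}
\rb    &= (\rf^{-1};\mo) \setminus \mathit{id}, \\
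\screl &= (\po \cup \rf \cup \rb \cup \mo)^+,\\
\ib    &= (\ippo \cup \rf \cup \pf \cup \nfo)^+,\\
\ob    &= \bigl(\oppo \cup \rf \cup ([\nlW];\pf) \cup \nfo \cup \rb \cup \mo
          \cup ([\Inst];\ib)\bigr)^+.
\end{align*}
The trace is \emph{SC-consistent} if \screl is irreflexive, and
\emph{RDMA-consistent} if \ib (issued-before) and \ob (observed-before) are
irreflexive. It is \emph{violating} if it has the second property and lacks the
first. A program without violating traces is \emph{robust}.
\end{definition}

As usual, the identity is excluded from \rb, since otherwise a successful \CAS
would form a cycle by itself. This convention is implicit in~\cite{AARS26}.

We now describe the RDMA-consistent traces as sequences of events.

\begin{definition}[Guaranteed-Before]
On an event set, the relation $\gb \subseteq \po$ consists of the following
edges:
\begin{description}
\item[(G1)] those of \oppo;
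\item[(G2)] on each queue pair, from the local half of the $k$-th transfer to
the $k$-th poll;
\item[(G3)] on each queue pair, from an \nlW event $w$ to an \nlR event $r$
whenever $w \edge{\po} f \edge{\po} r$ for a fence $f$ on that queue pair.
\end{description}
\end{definition}

In sequences of events, we erase the values from all NIC labels and recover them
by \emph{replaying} the sequence from the initial memory. In a replay, a read
fetches the current value of its location. An \lW or \CAS event stores the value
prescribed by its label. A NIC write stores the value fetched by the read of its
transfer, which must occur earlier. The sequence is \emph{feasible} if every \lR
and \CAS event fetches the value that its label demands. We write $<_\tau$ for
the order of a sequence $\tau$.

\begin{definition}[Computation]
A \emph{computation} of \prog is a feasible ordering $\tau$ of an event set such
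that $\gb \subseteq {<_\tau}$. To obtain $T(\tau)$, put the initial writes in
front, give the NIC events their replayed values, let each read read from the
last preceding write to its location, and orient \mo and \nfo along $\tau$.
\end{definition}

Since $\Seq(\proc_t)$ allows any common value for the two events of a transfer,
$T(\tau)$ is a trace of \prog.

\begin{lemma}
\label{lem:comp}
The RDMA-consistent traces of \prog are exactly the traces $T(\tau)$ of its
computations. In $T(\tau)$, we have $\ob \subseteq {<_\tau}$.
\end{lemma}

\begin{proof}
Let $T$ be RDMA-consistent. We first show $\gb \subseteq \ob$. This is clear for
(G1). An edge (G2) lies in $[\nlW];\pf$ or in
$[\nlR];\ippo;\pf \subseteq [\Inst];\ib$. In (G3) we have
$w \edge{\ippo} f \edge{\ippo} r$, which excludes $r \edge{\nfo} w$ and so
forces $w \edge{\nfo} r$.

Let $\tau$ be a linear extension of \ob. The initial writes have no incoming
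edges, so we may take them to be first and omit them. The relations \gb, \mo and
\nfo agree with $\tau$. If $w \edge{\rf} r$, then $w <_\tau r$, and no write
$w'$ to the same location lies between them, as it would satisfy
$r \edge{\rb} w'$. Replaying $\tau$ therefore reproduces the values of $T$. So
$\tau$ is a computation and $T = T(\tau)$.

Conversely, let $\tau$ be a computation, and call a pair \emph{forward} if it
lies in $<_\tau$. In $T(\tau)$, the edges of \rf, \rb, \mo and \nfo are forward
by construction, and those of \oppo and $[\nlW];\pf$ are forward because they
lie in \gb. It suffices to show that $[\Inst];\ib$ is forward. Indeed, this
gives $\ob \subseteq {<_\tau}$, and it excludes \ib-cycles through an
instantaneous event. There are no other \ib-cycles, because a generating edge of
\ib between two NIC writes lies in $\oppo \subseteq \po$.

Take a path of generating edges of \ib that starts in \Inst, and cut it at its
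instantaneous events. We show that each piece ends later in $\tau$ than it
starts. An edge can fail to be forward only if it leads from a NIC write to a
\po-later fence on its queue pair, or from an \nrW event to its poll. So we need
only consider a piece
\[
a \to w_1 \to \dots \to w_j \to b \qquad (j \geq 1)
\]
that ends in such an edge, where $a \in \Inst$ and the $w_i$ are NIC writes. The
events $w_1,\dots,w_j,b$ lie on one queue pair $q$, in program order. The first
edge is in \oppo or \nfo, so $a$ is a CPU event of the same thread or a NIC
event on $q$.

\emph{Case $a \edge{\po} w_1$.}
If $a$ is a CPU event or $b$ is a fence, then $a \edge{\oppo} b$. Otherwise, $a$
has type \nlR, \nrR or \nF, and $b$ polls from $w_j$. Let $h$ be the first local
half on $q$ that equals $a$ or follows it in \po. It belongs to the transfer of
$w_j$ or to an earlier one, so (G2) leads from $h$ to a poll $p$ that equals $b$
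or precedes it in \po. For each of the three types, $a = h$ or
$a \edge{\oppo} h$. Hence $a \leq_\tau h <_\tau p \leq_\tau b$.

\emph{Case $w_1 \edge{\po} a$.}
Here the first edge is in \nfo, so $a <_\tau w_1$ and $(w_1,a) \notin \gb$. By
(G1), the types of $(w_1,a)$ are not $(\nrW,\nrR)$, so they are $(\nlW,\nlR)$.
By the table, all $w_i$ then have type \nlW, and so $b$ is a fence. By (G3), $b$
cannot precede $a$ in \po. Hence $a \edge{\oppo} b$.
\qed
\end{proof}

Two distinct events \emph{conflict} if they access the same location and at
least one is a write. Let $\cf_\tau$ be the set of conflicting pairs $(a,b)$
with $a <_\tau b$. In $T(\tau)$ we have
\[
\rf \cup \rb \cup \mo \;\subseteq\; \cf_\tau \;\subseteq\;
\rf \cup \rb \cup \mo \cup (\mo;\rf).
\]
The initial writes lie on no cycle and can be ignored. Thus $T(\tau)$ is
violating exactly when $\po \cup \cf_\tau$ has a cycle, and we then call $\tau$
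\emph{violating} too. By Lemma~\ref{lem:comp}, a program is robust if and only
if it has no violating computation.

\section{A Normal Form that Defers Only NIC Events}
\label{sec:nf}

This section proves the following theorem.

\begin{theorem}[Normal Form]
\label{thm:nf}
Every non-robust RDMA program has a violating trace whose events split into two
sets $E_1$ and $E_2$ such that:
\begin{enumerate}
\item $\po \cup \rf \cup \rb \cup \mo$ is acyclic on $E_1$ and on $E_2$;
\item no \ob-edge leads from $E_2$ to $E_1$;
\item $E_2$ contains only NIC events.
\end{enumerate}
\end{theorem}

The first two items are the normal form of~\cite{AARS26}.\footnote{Item~1 is
written there as acyclicity of $\screl|_{E_i}$. The restriction must be taken
before the transitive closure, since an event on a cycle is \screl-related to
itself.} The third is what simplifies the algorithm.

\subsection{Example}
\label{sec:example}

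Let two threads run on the node that holds $x$ and $y$, both initially $0$:
\[
\proc_1 = (\bar z := y;\ x := 1), \qquad
\proc_2 = (\assume(x = 1);\ y := 1).
\]
The first thread generates a NIC read $r$ of $y$, a NIC write $w$ to $\bar z$,
and a write $a$ to $x$. The second generates a read $b$ of $x$ and a write $e$
to $y$. The computation $\tau = a\,b\,e\,r\,w$ is violating because of the cycle
\[
r \edge{\po} a \edge{\cf_\tau} b \edge{\po} e \edge{\cf_\tau} r,
\]
in which both conflict edges are \rf-edges.

The cycle is unavoidable as soon as $a\,b\,e$ has happened. At that moment $r$
is still pending, so it must come after $e$, whatever value it fetches. We can
therefore exhibit the violation by going through the events in the order
$\underline{r}\,\underline{w}\,a\,b\,e$, which respects \po, and skipping the
underlined ones. Along the way we follow the path $r,a,b,e$ and note that its
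last event conflicts with the skipped event $r$.

\subsection{Witnesses and Their Properties}

\begin{definition}[Witness]
A \emph{witness} is an ordering $\sigma$ of an event set with
$\po \subseteq {<_\sigma}$, in which some NIC events are marked as
\emph{deferred} and all other events as \emph{executed}, such that:
\begin{description}
\item[(W1)] No \gb-edge leads from a deferred event to an executed event.
\item[(W2)] The subsequence of executed events is feasible.
\item[(W3)] There is a \emph{chain} $a_0 <_\sigma \dots <_\sigma a_m$ in which
$a_0$ is deferred, $a_m$ is executed, and $a_m$ conflicts with $a_0$. For each
$i < m$, the events $a_i$ and $a_{i+1}$ belong to the same thread, or $a_i$ is
executed and conflicts with $a_{i+1}$.
\end{description}
\end{definition}

\begin{lemma}
\label{lem:sound}
Let $\tau_1$ and $\tau_2$ be the subsequences of executed and of deferred events
of a witness. Then $\tau = \tau_1\tau_2$ is a violating computation.
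\end{lemma}

\begin{proof}
Both parts respect \po, so (W1) gives $\gb \subseteq {<_\tau}$. The sequence is
feasible by (W2), because $\tau_2$ has no \lR or \CAS event. An executed event
precedes in $\tau$ everything that it precedes in $\sigma$. Hence each step of
the chain is an edge of $\po \cup \cf_\tau$, and the edge
$(a_m,a_0) \in \cf_\tau$ closes a cycle.
\qed
\end{proof}

\subsection{Construction}

\begin{lemma}
\label{lem:complete}
A program that has a violating computation has a witness.
\end{lemma}

\begin{proof}
Let $\tau = e_1 \dots e_n$ be violating. On the set of all its events, consider
the graphs
\[
G_j = \po \cup \{(e_i,e) \in \cf_\tau \mid i \leq j\}
\qquad (0 \leq j \leq n).
\]
The graph $G_0$ is acyclic and $G_n$ is not. Let $k$ be least such that $G_k$
has a cycle. All edges of $G_k \setminus G_{k-1}$ leave $e_k$. So a simple cycle
of $G_k$ consists of one edge $(e_k,a_0) \in \cf_\tau$ and a path
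$a_0 \to \dots \to a_m = e_k$ in $G_{k-1}$.

Mark the events of $X = \{e_1,\dots,e_k\}$ as executed. Let $D$ be the set of
events outside $X$ that have a \po-successor in $X$, and mark them as deferred.
Then $X \cup D$ is closed under \po-predecessors, so it is an event set. The set
$X$ is closed under \gb-predecessors, which gives (W1). As a CPU event has a
\gb-edge to each of its \po-successors, it also follows that $D$ contains only
NIC events.

Sort $G_{k-1}$ topologically and let $\sigma$ be the restriction to $X \cup D$.
It respects \po.

For (W2), note that every edge of $\cf_\tau$ within $X$ belongs to $G_{k-1}$.
So the executed subsequence of $\sigma$ is a permutation of $e_1 \dots e_k$ that
keeps the order of all conflicting pairs. Each read therefore has the same last
preceding write to its location in both sequences. By induction on $i$, each
$e_i \in X$ fetches and stores the same values in both replays. As
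$e_1 \dots e_k$ is feasible, (W2) follows.

For (W3), note that in $G_{k-1}$ only \po-edges leave an event outside $X$.
Since the path $a_0 \to \dots \to a_m$ ends in $X$, it lies within $X \cup D$,
and its conflict edges start at executed events. It is increasing in $\sigma$.
Finally, $a_0$ is deferred because $e_k <_\tau a_0$. So the path is a chain.
\qed
\end{proof}

Together with Section~\ref{sec:semantics}, the two lemmas give the following.

\begin{corollary}
\label{cor:witness}
An RDMA program is non-robust if and only if it has a witness.
\end{corollary}

\begin{proof}[of Theorem~\ref{thm:nf}]
Take a witness and the violating trace $T(\tau_1\tau_2)$ of
Lemma~\ref{lem:sound}. Let $E_1$ consist of the initial writes and the events of
$\tau_1$, and let $E_2$ consist of the events of $\tau_2$. Within each part, all
edges of \po, \rf, \rb and \mo are forward, which gives item~1. Item~2 follows
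from Lemma~\ref{lem:comp}, and item~3 holds by the definition of a witness.
\qed
\end{proof}

\section{An EXPSPACE-Algorithm for Finding Witnesses}
\label{sec:algorithm}

\subsection{Overview}

\begin{theorem}[Upper Bounds]
\label{thm:upper}
Robustness of RDMA programs is in \expspace. For programs without polls, it is
in \pspace.
\end{theorem}

A \emph{vector addition system with states} (VASS) is a finite automaton with
counters that start at zero. A transition may increment or decrement one
counter, and it is blocked if the counter would become negative. We build a VASS
that guesses a witness from left to right, one event per transition.

The \emph{action} of an event is its thread together with its label, with NIC
values erased. There are polynomially many actions. The actions of two events
determine whether they conflict. If the first event precedes the second in \po,
they also determine whether the pair lies in \oppo. For each thread $t$, we
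compute in polynomial time a finite automaton $A_t$ whose paths from the initial
state spell exactly the prefixes of the words in $\Seq(\proc_t)$, with NIC
values erased.

\subsection{Description of the VASS}

The VASS has one counter for each queue pair. Its control state holds:
\begin{itemize}
\item a state of each $A_t$ and a value for each location, starting from the
initial ones, and one register per thread;
\item the set $\Delta$ of actions deferred so far, initially empty;
\item one flag per queue pair, initially unset;
\item once the chain has been started, the actions of its first and its latest
event, and whether the latest event was executed.
\end{itemize}
A transition picks a thread $t$ and a step of $A_t$, which produces an event
$a$. Let $q$ be the queue pair of $a$, if it has one. The transition then does
the following.
\begin{enumerate}
\item It either defers or executes $a$. Deferring is allowed only for a NIC
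event, and adds its action to $\Delta$. Executing consists of three steps.
  \begin{enumerate}
  \item Block if $\Delta$ contains an action of thread $t$ that has an
  \oppo-edge to $a$, or if $a$ has type \nlR and the flag of $q$ is set.
  \item If $a$ is a local half and $\Delta$ contains no local half on $q$,
  increment the counter of $q$. If $a$ is a poll, decrement it.
  \item Apply $a$ to the memory. A NIC read copies its location into the
  register of $t$, and a NIC write copies that register into its location. An
  \lR or \CAS event blocks unless it finds the value that its label demands.
  \end{enumerate}
\item If $a$ is a fence and $\Delta$ contains an \nlW action on $q$, it sets the
flag of $q$.
\item It may add $a$ to the chain. To start the chain, $a$ must be deferred. To
extend it, the latest event must belong to thread $t$, or be executed and
conflict with $a$.
\end{enumerate}
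A control state is a \emph{target} if the latest event of the chain is executed
and conflicts with the first.

\subsection{Correctness}

\begin{lemma}
\label{lem:vass}
The VASS can reach a target if and only if the program has a witness.
\end{lemma}

\begin{proof}
Apart from its tests, the VASS can produce every interleaving of thread
prefixes, with every choice of deferred NIC events. We check that the tests
express the remaining conditions on a witness.

The first test in step~1(a) is (W1) for the edges (G1). The flag of $q$ is set
exactly when a deferred \nlW event on $q$ has been followed by a fence on $q$.
So the second test is (W1) for the edges (G3).

The counter of $q$ is incremented for each local half on $q$ until one is
deferred, and never afterwards. Hence the $k$-th poll on $q$ passes step~1(b)
exactly when the first $k$ local halves on $q$ have been produced and executed.
A poll is always executed, and never separates the two events of a transfer. So
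all polls pass exactly when the events form an event set and (W1) holds for the
edges (G2).

By (W1), the read belonging to an executed NIC write is executed too. It is the
previous event of that thread, so the register holds the value it fetched. Thus
step~1(c) replays the executed events and tests (W2). Finally, step~3 and the
definition of a target restate (W3).
\qed
\end{proof}

\subsection{Complexity Analysis}

We use Rackoff's bound~\cite{Rac78} in the form proved by K\"unnemann et
al.~\cite{KMSSW23}: if a VASS with $d$ counters and $N$ states and transitions
can reach a given control state, then it can do so in at most $N^{2^{O(d)}}$
steps.

\begin{proof}[of Theorem~\ref{thm:upper}]
By Corollary~\ref{cor:witness} and Lemma~\ref{lem:vass}, the program is
non-robust exactly when the VASS can reach a target. The VASS has polynomially
many counters. Its control states are strings of polynomial length, and its
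transitions can be checked in polynomial time. So if a target is reachable, it
is reachable by a run of at most doubly exponential length, along which the
counters fit into exponentially many bits. We guess such a run step by step and
store only the current configuration, which takes exponential space.

Without polls, no counter is ever decremented. The counters can then be dropped,
and the same search takes polynomial space. In both cases, Savitch's
theorem~\cite{Sav70} gives a deterministic algorithm at the cost of squaring the
space, and we negate its answer.
\qed
\end{proof}

\section{Robustness is EXPSPACE-Complete}
\label{sec:lower}

The lower bounds follow the plan of~\cite{AARS26}: simulate a machine by code
that causes no violation, and append code that causes one. Say that a piece of
code $S$ \emph{can finish} if some word of $\Seq(S)$ forms an event set and is
feasible in program order.

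\subsection{Reductions from VASS and Linear Bounded Automata}

It is \expspace-hard to decide whether a VASS can reach a given control state
$f$, even if every transition increments or decrements exactly one
counter~\cite{Lip76}. Given such a VASS, we use one thread with local locations
$s$ and $o$, where $s$ initially holds the initial state. For each counter $c$
there is a location $\bar y_c$ on a separate remote node $\bar n_c$. A
transition from $p$ to $p'$ becomes
\begin{align*}
&\assume(s = p);\ \bar y_c := o;\ s := p'   && \text{if it increments $c$,}\\
&\assume(s = p);\ \poll(\bar n_c);\ s := p' && \text{if it decrements $c$.}
\end{align*}
Let $C_1,\dots,C_\ell$ be these fragments, and put
\[
S = (C_1 + \dots + C_\ell)^*;\ \assume(s = f).
\]
A word of $\Seq(S)$ is feasible exactly when its transitions form a path from
the initial state to $f$. It forms an event set exactly when, for each counter,
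the $k$-th decrement comes after the $k$-th increment. So $S$ can finish if and
only if $f$ is reachable.

For programs without polls, we reduce from acceptance by linear bounded
automata, which is \pspace-complete~\cite{GJ79}. Now $s$ holds the state and the
head position, and a local location $x_i$ holds tape cell $i$. The initial
values describe the initial configuration. A move from state $p$ at cell $i$ to
state $p'$ at cell $i'$ that replaces $\alpha$ by $\beta$ becomes
\[
\assume(s = (p,i));\ \assume(x_i = \alpha);\ x_i := \beta;\ s := (p',i').
\]
We may assume that acceptance happens at a single pair $f$ of state and
position. With $S$ defined as before, $S$ can finish if and only if the
automaton accepts.

\subsection{From Reachability to Robustness}

For either choice of $S$, take a fresh local location $x$ and a fresh remote
location $\bar z$. Let \prog be the program whose only thread is
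\[
S;\ \bar z := x;\ x := 1 .
\]

\begin{lemma}
\label{lem:hard}
The program \prog is non-robust if and only if $S$ can finish.
\end{lemma}

\begin{proof}
We use Corollary~\ref{cor:witness}. If $S$ can finish, extend the corresponding
word by the last three events of the thread, and defer just the two events of
the last transfer. No \gb-edge leads from them to the final write. So we have a
witness, whose chain consists of the NIC read of $x$ and the write to $x$.

Conversely, take a witness. Its deferred NIC event $a_0$ conflicts with a
\po-later executed event. It is not a read of $o$, which is never written. It is
not the write to $\bar z$, which is the only access to $\bar z$. By (W1), it is
not a write to some $\bar y_c$, since all accesses to $\bar y_c$ are \nrW events
on one queue pair and are thus ordered by \oppo. Hence $a_0$ is the NIC read of
$x$, and the events before it form an event set that spells a word of $\Seq(S)$.
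This word is feasible by (W2), because no NIC event writes a location that $S$
tests.
\qed
\end{proof}

Both reductions take polynomial time, and the second uses no polls. The classes
\expspace and \pspace are closed under complement, so Lemma~\ref{lem:hard} and
Theorem~\ref{thm:upper} give the theorem of Abdulla et al.~\cite{AARS26}.

\begin{theorem}[Complexity of Robustness]
\label{thm:main}
Robustness of RDMA programs is \expspace-complete. For programs without polls,
it is \pspace-complete.
\end{theorem}

\section{Conclusion}

We have reproved the normal form for RDMA robustness violations and the
complexity of detecting them. A violation can be recognised at the first moment
when its cycle becomes unavoidable, while some NIC events are still pending.
Neither the proof nor the algorithm needs to know the values of those events.

The construction of witnesses uses few properties of \gb: it is a fixed subset
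of the program order, it orders the two events of each transfer, and it orders
each CPU event before all later events of its thread. The last property fails
when the processors follow TSO, as in~\cite{ADEKLR24}. It would be interesting
to adapt the argument to that setting.

\begin{thebibliography}{99}

\bibitem{AARS26}
Abdulla, P.A., Atig, M.F., Rajanbabu, G., Spengler, S.: On the verification
problem of remote direct memory access programs. arXiv:2605.10631 (2026)

\bibitem{ADEKLR24}
Ambal, G., Dongol, B., Eran, H., Klimis, V., Lahav, O., Raad, A.: Semantics of
remote direct memory access: operational and declarative models of RDMA on TSO
architectures. Proc. ACM Program. Lang. \textbf{8}(OOPSLA2), 1982--2009 (2024)

\bibitem{ALR25}
Ambal, G., Lahav, O., Raad, A.: Sufficient conditions for robustness of RDMA
programs. In: ESOP. LNCS, vol.~15694, pp. 56--87. Springer (2025)

\bibitem{BDM13}
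Bouajjani, A., Derevenetc, E., Meyer, R.: Checking and enforcing robustness
against TSO. In: ESOP. LNCS, vol.~7792, pp. 533--553. Springer (2013)

\bibitem{BMM11}
Bouajjani, A., Meyer, R., M\"ohlmann, E.: Deciding robustness against total
store ordering. In: ICALP. LNCS, vol.~6756, pp. 428--440. Springer (2011)

\bibitem{BM08}
Burckhardt, S., Musuvathi, M.: Effective program verification for relaxed memory
models. In: CAV. LNCS, vol.~5123, pp. 107--120. Springer (2008)

\bibitem{CDMM13}
Calin, G., Derevenetc, E., Majumdar, R., Meyer, R.: A theory of partitioned
global address spaces. In: FSTTCS. LIPIcs, vol.~24, pp. 127--139 (2013)

\bibitem{CSAP26}
Conrado, G.K., Spengler, S., Atig, M.F., Pavlogiannis, A.: A unifying
metatheorem on weak-memory robustness. arXiv:2611.22663 (2026)

\bibitem{DM14}
Derevenetc, E., Meyer, R.: Robustness against Power is PSpace-complete. In:
ICALP. LNCS, vol.~8573, pp. 158--170. Springer (2014)

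\bibitem{GJ79}
Garey, M.R., Johnson, D.S.: Computers and Intractability: A Guide to the Theory
of NP-Completeness. W.H. Freeman (1979)

\bibitem{HY89}
Hadzilacos, T., Yannakakis, M.: Deleting completed transactions. J. Comput.
Syst. Sci. \textbf{38}(2), 360--379 (1989)

\bibitem{KMSSW23}
K\"unnemann, M., Mazowiecki, F., Sch\"utze, L., Sinclair-Banks, H., Wegrzycki,
K.: Coverability in VASS revisited: improving Rackoff's bound to obtain
conditional optimality. In: ICALP (2023). Full version: arXiv:2305.01581

\bibitem{LM19}
Lahav, O., Margalit, R.: Robustness against release/acquire semantics. In: PLDI,
pp. 126--141. ACM (2019)

\bibitem{Lip76}
Lipton, R.J.: The reachability problem requires exponential space. Research
report, Department of Computer Science, Yale University (1976)

\bibitem{Rac78}
Rackoff, C.: The covering and boundedness problems for vector addition systems.
Theor. Comput. Sci. \textbf{6}, 223--231 (1978)

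\bibitem{Sav70}
Savitch, W.J.: Relationships between nondeterministic and deterministic tape
complexities. J. Comput. Syst. Sci. \textbf{4}(2), 177--192 (1970)

\bibitem{SS88}
Shasha, D., Snir, M.: Efficient and correct execution of parallel programs that
share memory. ACM Trans. Program. Lang. Syst. \textbf{10}(2), 282--312 (1988)

\end{thebibliography}

\end{document}
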